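\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Hy}{\mathbb{H}}
\newcommand*{\amA}{X_1 \sqcup_A X_2}
\newcommand*{\K}{\mathrel{K}}
\newcommand*{\pt}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Gluing of Lorentzian length spaces and the top of the causal ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lorentzian amalgamation is known to preserve strong causality and, if both identified sets are time observing, global hyperbolicity. We prove inheritance theorems for the three steps of the causal ladder in between, which were left open by Rott, and we determine exactly when global hyperbolicity is inherited. One of our criteria for $K$-causality concerns only the lightlike lines of one of the two spaces. We also show that an amalgamation of two smooth globally hyperbolic spacetimes can end up on any step from strong causality upwards. In particular, it need not admit a time function.

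\medskip
\emph{Keywords:} Lorentzian length spaces, amalgamation, causal ladder, $K$-causality, lightlike lines

\medskip
\emph{MSC2020:} 53C23 (primary), 53C50, 54F05 (secondary)
\end{abstract}

\section{Introduction}

The Lorentzian length spaces of Kunzinger and S\"amann \cite{KS18} carry the causal structure of a spacetime without being manifolds. One benefit is that they can be glued along rather arbitrary closed sets. It is then natural to ask where on the causal ladder the result lies. The following works are closest to this question.

\begin{itemize}
\item[(i)] \cite{ACS20} defines $K$-causality, causal continuity and causal simplicity for Lorentzian length spaces, and \cite{BGH21} characterizes the first of these by the existence of a time function.
\item[(ii)] \cite{BR24} constructs the amalgamation $\amA$ of two Lorentzian pre-length spaces and asks which causality conditions it inherits.
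\item[(iii)] \cite{Rot23} gives inheritance results for the steps up to strong causality, and for global hyperbolicity if both identified sets are time observing. The cases of $K$-causality, reflectivity and causal simplicity are left open in \cite[Section 6]{Rot23}. We know of no later progress on them.
\item[(iv)] \cite{Min09} proves that a smooth chronological spacetime is $K$-causal if it has no lightlike lines, and globally hyperbolic if it has no lightlike rays. Gluing does not appear there, but two of our criteria are relative versions of these theorems.
\end{itemize}

As observed in \cite{Rot23}, the obstacle above strong causality is that the points at which causal curves change from one space to the other may escape to infinity. We control this in two ways. The first is a compactness condition: the gluing is \emph{proper} if $J(x,y)\cap A$ is relatively compact for $x$ and $y$ from different spaces. The second allows the points to escape and examines the lightlike lines and rays which then arise as limit curves. We say that $A$ \emph{intercepts} such a curve $\gamma$ if it meets $\overline{I^+(\gamma)}\cap\overline{I^-(\gamma)}$. The gluing is \emph{censored} if $A$ intercepts those lightlike rays of $X_1$ which are visible from $X_2$.

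After fixing terminology in Section 2, we prepare the limit curve arguments in Section 3. Section 4 treats the top four steps of the ladder one at a time, and Section 5 contains the main counterexamples.

Our results are the following two theorems; precise definitions are given below. The tame spaces in the first one include all strongly causal, locally compact and second countable Lorentzian length spaces. As in \cite{Rot23}, the identifying map always preserves $\tau$ and $\leq$.

\begin{thm}[Causal inheritance above strong causality]\label{thm: main}
Let $X_1$ and $X_2$ be tame Lorentzian pre-length spaces and $X:=\amA$.
\begin{itemize}
\item[(i)] If $A$ intercepts every lightlike line of $X_1$, then $X$ is $K$-causal if and only if $X_2$ is.
\item[(ii)] If the gluing is $K$-proper and the two $K$-relations agree on $A$, then $X$ is $K$-causal if and only if $X_1$ and $X_2$ are.
\item[(iii)] If the gluing is proper or censored, then $X$ is causally continuous if and only if $X_1$ and $X_2$ are.
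\item[(iv)] If the gluing is proper or censored, then $X$ is causally simple if and only if $X_1$ and $X_2$ are.
\item[(v)] Let $X_1$ and $X_2$ be globally hyperbolic. Then
\[
X\text{ is globally hyperbolic}\iff\text{the gluing is proper}\iff\text{the gluing is censored}.
\]
These conditions hold as soon as one of the identified sets is finitely time observing. They hold for every $A$ if one of the two spaces is a smooth spacetime which is two-dimensional or has a compact Cauchy hypersurface.
\end{itemize}
\end{thm}

\begin{thm}[Every step occurs]\label{thm: sharp}
For each of the following descriptions there are two smooth, three-dimensional, globally hyperbolic spacetimes and an amalgamation of them which is a Lorentzian length space of that description:
\begin{itemize}
\item[(i)] strongly causal, but not $K$-causal;
\item[(ii)] $K$-causal, but not causally continuous;
\item[(iii)] causally continuous, but not causally simple;
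\item[(iv)] causally simple, but not globally hyperbolic.
\end{itemize}
\end{thm}

So no step above strong causality is inherited without a condition on the gluing, even from globally hyperbolic spaces. By Theorem \ref{thm: main}(v), the dimension three is optimal.

\section{Preliminaries}

Our terminology is that of \cite{KS18,Rot23}. Statements from \cite{Rot23} and \cite{Min13} are numbered as in the arXiv versions.

\begin{defin}[Lorentzian pre-length space]
A Lorentzian pre-length space is a metric space $(Y,d)$ with a preorder $\leq$, a transitive relation ${\ll}\subseteq{\leq}$ and a lower semi-continuous function $\tau:Y\times Y\to[0,\infty]$ which is positive exactly on $\ll$ and satisfies $\tau(p,r)\geq\tau(p,q)+\tau(q,r)$ for $p\leq q\leq r$.
\end{defin}

The relation $\ll$ is open, and each of $p\ll q\leq r$ and $p\leq q\ll r$ implies $p\ll r$. We write $I^\pm$, $J^\pm$, $I(p,q)$ and $J(p,q)$ for futures, pasts and diamonds. A set is causally convex if it contains $J(p,q)$ whenever it contains $p$ and $q$. A causal (timelike) curve is a locally Lipschitz curve with $\gamma(s)\leq\gamma(t)$ (respectively $\gamma(s)\ll\gamma(t)$) for $s<t$. Constant curves count as causal, but not as timelike.

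\medskip
\emph{Standing assumption.} All spaces are causally path-connected, i.e., causally (timelike) related points are joined by a causal (timelike) curve. They also have no $\ll$-isolated points, i.e., all sets $I^\pm(p)$ are nonempty.

\begin{defin}[Causality conditions]
Let $K$ be the smallest closed and transitive relation on $Y$ containing $\leq$, cf.\ \cite{SW96}. The space $Y$ is
\begin{itemize}
\item[(i)] chronological if $\ll$ is irreflexive, and causal if $\leq$ is antisymmetric;
\item[(ii)] non-totally imprisoning if the causal curves in any given compact set have uniformly bounded $d$-length;
\item[(iii)] strongly causal if the sets $I(p,q)$ generate the topology;
\item[(iv)] $K$-causal if $K$ is antisymmetric;
\item[(v)] distinguishing if both maps $p\mapsto I^\pm(p)$ are injective, reflective if $I^+(q)\subseteq I^+(p)$ is equivalent to $I^-(p)\subseteq I^-(q)$, and causally continuous if it is both;
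\item[(vi)] causally simple if it is causal and all sets $J^\pm(p)$ are closed;
\item[(vii)] globally hyperbolic if it is non-totally imprisoning and all sets $J(p,q)$ are compact.
\end{itemize}
\end{defin}

\begin{defin}[Tame spaces]
$Y$ is locally causally closed if each point has a neighbourhood $U$ such that $\leq$ is closed in $\overline U\times\overline U$. It is $d$-compatible if each point has a neighbourhood in which causal curves have uniformly bounded $d$-length. We call $Y$ tame if it has both properties and is strongly causal, locally compact and second countable.
\end{defin}

Lorentzian length spaces satisfy the standing assumption and are locally causally closed and $d$-compatible. Smooth strongly causal spacetimes are tame Lorentzian length spaces, see \cite{KS18}.

\begin{defin}[Lorentzian amalgamation]
For $i=1,2$ let $A_i$ be a closed subset of a Lorentzian pre-length space $X_i$. Assume that $A_i$ is non-timelike locally isolating, i.e., each $a\in A_i$ lies in the closures of $I^+(a)\cap A_i$ and of $I^-(a)\cap A_i$. Let $f:A_1\to A_2$ be a locally bi-Lipschitz homeomorphism such that $f$ and $f^{-1}$ preserve $\tau$ and $\leq$.

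The space $X=\amA$ arises from $X_1\sqcup X_2$ by identifying $a$ with $f(a)$, and carries the quotient metric. In $X$, $x\leq y$ means that there is a finite chain from $x$ to $y$ each step of which is a causal relation in $X_1$ or in $X_2$. The time separation $\tau(x,y)$ is the supremum over these chains of the summed time separations (zero if there is no chain), and $x\ll y$ means $\tau(x,y)>0$.
\end{defin}

\begin{prop}[Known facts about amalgamation]\label{prop: facts}
$X=\amA$ is a Lorentzian pre-length space satisfying the standing assumption, and the following hold.
\begin{itemize}
\item[(i)] The maps $X_i\to X$ are $1$-Lipschitz homeomorphisms onto closed sets, and local isometries off $A_i$. We thus write $X=X_1\cup X_2$ and $A=X_1\cap X_2$.
\item[(ii)] The relations $\leq$ and $\ll$ of $X$ restrict to those of $X_i$. If $x\in X_i$ and $y\in X_j$ with $i\neq j$, then $x\leq y$ if and only if $x\leq a\leq y$ for some $a\in A$.
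\item[(iii)] Let $X_1$ and $X_2$ be strongly causal and locally compact. Then $X$ is strongly causal. If they are also locally causally closed, or Lorentzian length spaces, then so is $X$.
\end{itemize}
\end{prop}
\begin{proof}
See \cite[Section 3]{BR24} and \cite[2.11, 2.12, 3.3, 4.2, 4.5, 4.9, 5.2]{Rot23}.
\end{proof}

From now on $X$ denotes an amalgamation. An index, as in $J_1^+$ or $K_2$, indicates that an object is formed in $X_1$ or $X_2$ rather than in $X$. By minimality, $K_i\subseteq K$.

We need two results on ordered spaces. Their use in causality theory follows \cite{Min10}.

\begin{thm}[Increasing functions]\label{thm: order}
Let $R$ be a closed partial order on a locally compact and second countable Hausdorff space.
\begin{itemize}
\item[(i)] \emph{(\cite{Lev83})} There is a continuous $[0,1]$-valued function $T$ with $T(p)<T(q)$ whenever $p\mathrel{R}q$ and $p\neq q$.
\item[(ii)] \emph{(\cite[Theorem 3.6]{Min13})} Let $D$ and $E$ be disjoint closed sets, with $D$ decreasing and $E$ increasing for $R$. Then there is a continuous $[0,1]$-valued function $T$ with $T|_D=0$ and $T|_E=1$ which is $R$-isotone, i.e., $p\mathrel{R}q$ implies $T(p)\leq T(q)$.
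\end{itemize}
\end{thm}

\section{Basics and preparations}

The symbols $p^-$ and $p^+$ always denote points with $p^-\ll p\ll p^+$, and $p_n^\pm$ denote sequences of such points converging to $p$. These exist by the standing assumption. If $p$ lies in $X_i$ or in $A$, they can be chosen there too. In a strongly causal space the causally convex sets $I(p^-,p^+)$ form a neighbourhood basis at $p$, cf.\ \cite[Lemma 3.5]{Rot23}.

We write $\preceq$ for the closure of the relation $\leq$. A pair $p\preceq q$ is called \emph{reflecting} if $I^-(p)\subseteq I^-(q)$ and $I^+(q)\subseteq I^+(p)$. The next lemma is standard for spacetimes.

\begin{lem}[Closure of the causal relation]\label{lem: closure}
The following hold in any space $Y$.
\begin{itemize}
\item[(i)] $p\preceq q$ if and only if $p^-\ll q^+$ for all $p^-$ and $q^+$.
\item[(ii)] If $r\ll p\preceq q\ll r'$, then $p,q\in\overline{I(r,r')}$.
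\item[(iii)] $Y$ is reflective if and only if every pair $p\preceq q$ is reflecting.
\item[(iv)] All sets $J^\pm(p)$ are closed if and only if $\leq$ is closed. This is so if all causal diamonds are closed.
\item[(v)] Let $Y$ be strongly causal and $q\preceq p$. If $I^-(p)\subseteq I^-(q)$ or $I^+(q)\subseteq I^+(p)$, in particular if $p\leq q$, then $p=q$. Moreover, $Y$ is causal and distinguishing, and there are no points with $z\preceq w\ll w'\preceq z$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $p_n\leq q_n$ converge to $p$ and $q$, then $p^-\ll p_n\leq q_n\ll q^+$ for large $n$. For the converse use $p_n^-$ and $q_n^+$.

(ii) By (i), $p_n^-$ and $q_n^+$ lie in $I(r,r')$ for large $n$.

(iii) Each of the two inclusions in the definition of reflectivity implies $p\preceq q$, so the condition is sufficient. Conversely, let $Y$ be reflective and $r\ll p\preceq q$. Choose $p^-\gg r$. By (i) we have $I^+(q)\subseteq I^+(p^-)$, hence $r\in I^-(p^-)\subseteq I^-(q)$. The other inclusion is dual.

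(iv) Let all sets $J^\pm(p)$ be closed and $p\preceq q$. By (i), $p_n^-\leq q$ for all $n$, and hence $p\leq q$. The converse is clear. If diamonds are closed and $q\in\overline{J^+(p)}$, then $q\in\overline{J(p,q^+)}\subseteq J^+(p)$, and dually.

(v) In the first case (ii) gives $q\in\overline{I(p^-,p^+)}$ for all $p^\pm$, so $q=p$. The second case is dual. It follows that $Y$ is causal and distinguishing. It is then chronological, as timelike curves are non-constant. If $z\preceq w\ll w'\preceq z$, then $I^-(z)\subseteq I^-(w')$ by (i), so $w'=z$. Dually $w=z$, which contradicts chronology.
\end{proof}

For $p,q\in X_i$ it does not matter whether $p\preceq q$ is read in $X_i$ or in $X$, by (i). The same goes for being reflecting, since $r\ll p$ implies $r\ll p^-$ for some $p^-\in X_i$, and dually.

The following estimate adapts an argument from \cite[Proposition 4.8]{Rot23}.

\begin{lem}[Length bounds and tameness]\label{lem: length}
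Let $W\subseteq X$ be causally convex, and suppose that the causal curves of $X_i$ in $W\cap X_i$ have $d_i$-length at most $C_i$. Then the causal curves of $X$ in $W$ have $d$-length at most $C_1+C_2$. If $X_1$ and $X_2$ are tame, then so is $X$.
\end{lem}
\begin{proof}
Let $p_0\leq\dots\leq p_N$ lie in $W$. After inserting points of $A$, which does not decrease $\sum d(p_k,p_{k+1})$, any two consecutive points lie in a common $X_i$. The points of the chain which belong to $X_i$ lie, in their given order, on one causal curve in $W\cap X_i$. So the steps within $X_i$ contribute at most $C_i$.

For tame $X_1$ and $X_2$, the space $X$ is strongly causal and locally causally closed by Proposition \ref{prop: facts}. Applying the estimate to small diamonds shows that it is $d$-compatible. Local compactness and second countability pass from the two closed subspaces to $X$.
\end{proof}

\begin{defin}[Lightlike lines and rays]
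Let $\gamma$ be a causal curve in $Y$ defined on $\R$, $[0,\infty)$ or $(-\infty,0]$. Suppose that $\gamma(t)$ eventually stays outside any given compact set as $|t|\to\infty$, and that no two points of $\gamma$ are timelike related. Then $\gamma$ is called a lightlike line, a future lightlike ray or a past lightlike ray, respectively. Its hull is
\[
H(\gamma):=\overline{I^+(\gamma)}\cap\overline{I^-(\gamma)}.
\]
This set contains $\gamma$. A subset of $Y$ intercepts $\gamma$ if it meets $H(\gamma)$.
\end{defin}

\begin{defin}[Limit futures and pasts]
For a sequence $(p_n)$ in $Y$, let $L^+(p_n)$ be the set of all $z$ such that each $z^+$ satisfies $p_n\ll z^+$ for all large $n$. The set $L^-(p_n)$ is defined dually.
\end{defin}

The set $L^+(p_n)$ is closed, contains its causal future, and can only grow when we pass to a subsequence. It contains $z$ if $p_n\leq z_n\to z$. Conversely, for $z\in L^+(p_n)$ and given points $z_k^+$ there is a subsequence with $p_{n_k}\ll z_k^+$. In particular, $p_n\to p$ implies $p\preceq z$ for all $z\in L^+(p_n)$.

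We need a version of the limit curve theorems of \cite{KS18} which does not require $d$ to be proper.

\begin{lem}[Limit curves]\label{lem: limit}
Let $Y$ be tame and $x\in L^-(q_n)$. After passing to a subsequence, $L^-(q_n)$ contains a causal curve $\gamma$ starting at $x$ with the following property. Either $(q_n)$ converges and $\gamma$ ends at its limit, or $\gamma$ is defined on $[0,\infty)$ and eventually stays outside any given compact set.
\end{lem}
\begin{proof}
Exhaust $Y$ by nonempty compact sets $C_k$ such that $C_{k+1}$ contains the $\varepsilon_k$-neighbourhood of $C_k$ for some $\varepsilon_k>0$. The function $\varphi:=\sum_k\min\{1,d(\cdot,C_k)/\varepsilon_k\}$ is locally Lipschitz and has compact sublevel sets. So $d(p,q)+|\varphi(p)-\varphi(q)|$ is a metric with compact closed balls which is locally bi-Lipschitz equivalent to $d$. We use it in place of $d$; this affects neither causal curves nor tameness.

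Along a subsequence there are causal curves $\gamma_n$ from $x_n^-$ to $q_n$. Parameterize them by arclength on $[0,l_n]$ and extend them constantly. By the Arzel\`a--Ascoli theorem we may assume that $\gamma_n\to\gamma$ locally uniformly, and that $l_n\to l\in[0,\infty]$. The curve $\gamma$ is causal by local causal closedness, and it lies in $L^-(q_n)$. If $l<\infty$, then $q_n\to\gamma(l)$.

Let $l=\infty$, and suppose that $\gamma(t_k)$ converges for some $t_k\to\infty$. The limit has an open causally convex neighbourhood $U$ in which causal curves have length at most some $C$. Choose $t_m-t_k>C$ with $\gamma(t_k),\gamma(t_m)\in U$. For large $n$ the curve $\gamma_n|_{[t_k,t_m]}$ lies in $U$ and has length $t_m-t_k$, a contradiction.
\end{proof}

The idea of joining two limit curves at a common point is taken from the proof of \cite[Theorem 5]{Min09}.

\begin{lem}[Joining limit curves]\label{lem: corner}
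Let $Y$ be tame and $x\in L^+(p_n)\cap L^-(q_n)$. After passing to a common subsequence, one of the following holds for $\Lambda:=L^+(p_n)\cap L^-(q_n)$.
\begin{itemize}
\item[(a)] There are points $w,w'$ with $p_n\ll w\ll w'\ll q_n$ for all $n$.
\item[(b)] One of the two sequences converges to a point $c\in\Lambda$, and $c\leq x$ or $x\leq c$.
\item[(c)] There is a lightlike line $\gamma$ with $H(\gamma)\subseteq\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Lemma \ref{lem: limit} and its dual give a curve in $L^-(q_n)$ starting at $x$ and a curve in $L^+(p_n)$ ending at $x$. Their concatenation $\gamma$ lies in $\Lambda$, because $J^+(x)\subseteq L^+(p_n)$ and $J^-(x)\subseteq L^-(q_n)$. If $\gamma$ has an endpoint, (b) holds. If it contains points $z\ll z'$, then any choice of $z\ll w\ll w'\ll z'$ gives (a) for large $n$. Otherwise $\gamma$ is a lightlike line, with $\overline{I^+(\gamma)}\subseteq L^+(p_n)$ and $\overline{I^-(\gamma)}\subseteq L^-(q_n)$.
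\end{proof}

\begin{lem}[Small time differences]\label{lem: small}
Let $Y$ be tame and let $T:Y\to\R$ be continuous with $T(p)<T(q)$ whenever $p\K q$ and $p\neq q$. Suppose that $p_n\K q_n$ and $T(q_n)-T(p_n)\to0$. If one of the two sequences converges to $z$, then so does the other.
\end{lem}
\begin{proof}
Let $U$ be a relatively compact open neighbourhood of $z$. As in \cite{SW96}, consider the pairs $(p,q)\in K$ such that $p\notin U$, or $q\in\overline U$, or $p\K r\K q$ for some $r\in\partial U$. This relation contains $\leq$ by causal path-connectedness, and it is closed since $\partial U$ is compact. It is also transitive, as one sees by distinguishing whether the middle point lies in $U$, in $\partial U$ or outside $\overline U$. Hence it equals $K$.

Say $p_n\to z$. If $q_n\notin\overline U$ infinitely often, then along a subsequence $p_n\K r_n\K q_n$ with $r_n\to r\in\partial U$. So $z\K r$, $z\neq r$ and $T(r)=T(z)$, which is impossible.
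\end{proof}

\section{The causal inheritance}

\subsection*{$K$-causality}

The approach considered in \cite[Section 6]{Rot23} requires extending a time function from a closed subset. We avoid this by working with two semi-continuous extensions. For a continuous $K_2$-isotone function $T:X_2\to[0,1]$ and $x\in X$, put
\begin{align*}
T^-(x)&:=\inf_{x^+}\,\sup\{T(b)\mid b\in X_2,\ b\ll x^+\},\\
T^+(x)&:=\sup_{x^-}\,\inf\{T(b)\mid b\in X_2,\ x^-\ll b\},
\end{align*}
where $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. As $\ll$ is open, $T^-$ is upper and $T^+$ is lower semi-continuous. Both equal $T$ on $X_2$, since there $x^\pm$ can be chosen in $X_2$ and close to $x$. For any sequence $(b_n)$ in $X_2$,
\begin{equation}\label{eq: envelope}
x\in L^+(b_n)\ \Longrightarrow\ \limsup T(b_n)\leq T^-(x).
\end{equation}
If $T^-(x)$ is finite, then some sequence \emph{realizes} it, meaning that $x\in L^+(b_n)$ and $T(b_n)\to T^-(x)$. Indeed, the inner suprema belonging to $x_n^+$ converge to $T^-(x)$, and we take almost maximizing points $b_n\ll x_n^+$. Dual statements hold for $T^+$.

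\begin{lem}[An upper bound for $K$]\label{lem: bound}
Let $X_1$ and $X_2$ be tame and let $A$ intercept every lightlike line of $X_1$. Then $X_2$ intercepts every lightlike line of $X$. For every $T$ as above, $T^-\leq T^+$, both functions are $K$-isotone, and
\begin{equation}\label{eq: bound}
x\K y\ \Longrightarrow\ x\preceq y\ \text{ or }\ T^+(x)\leq T^-(y).
\end{equation}
\end{lem}
\begin{proof}
A lightlike line of $X$ which misses $X_2$ is a lightlike line of $X_1$, and its hull in $X_1$ is contained in its hull in $X$. This proves the first claim. Consequently, whenever Lemma \ref{lem: corner} is applied in $X$ and case (c) occurs, $\Lambda$ contains a point of $X_2$. We apply that lemma three times.

\emph{Step 1: $T^-(x)\leq T^+(x)$.} We may assume that both values are finite. Let $(b_n)$ and $(b_n')$ realize them, and apply the lemma to these sequences. In case (a) we have $T(b_n)\leq T(b_n')$. In the other cases there is $c\in\Lambda\cap X_2$, as $X_2$ is closed. Then \eqref{eq: envelope} and its dual give $T^-(x)\leq T(c)\leq T^+(x)$.

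\emph{Step 2: $x\preceq y$ implies $T^\pm(x)\leq T^\pm(y)$.} By duality we only treat $T^-$, and we may assume that $T^-(x)$ is realized by a sequence $(b_n)$. Apply the lemma to $x\in L^+(b_n)\cap L^-(y_n^+)$. In case (a), and in case (b) with $c=y$, we have $y\in L^+(b_n)$, and \eqref{eq: envelope} gives the claim. Otherwise there is $c\in\Lambda\cap X_2$. Then $T^-(x)\leq T(c)$ and $c\preceq y$. Choosing $c_n^-\in X_2$, we have $y\in L^+(c_n^-)$, and so $T(c)\leq T^-(y)$.

\emph{Step 3: $x\preceq y\preceq z$ implies $x\preceq z$ or $T^+(x)\leq T^-(z)$.} Apply the lemma to $y\in L^+(x_n^-)\cap L^-(z_n^+)$. Every $c\in\Lambda$ satisfies $x\preceq c\preceq z$. In cases (a) and (b) we get $x\preceq z$. In case (c) take $c\in\Lambda\cap X_2$. Then $T^+(x)\leq T(c)\leq T^-(z)$ by Step 2.

Now let $R$ be the relation on the right of \eqref{eq: bound}. It contains $\leq$, and it is closed by semi-continuity. By Steps 1 and 2, both $T^-$ and $T^+$ are $R$-isotone. Let $x\mathrel{R}y\mathrel{R}z$. If $T^+(x)\leq T^-(y)$ or $T^+(y)\leq T^-(z)$, it follows that $T^+(x)\leq T^-(z)$. Otherwise Step 3 applies. So $R$ is transitive, and hence $K\subseteq R$.
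\end{proof}

A $K$-cycle can thus be expected only where $T^-=T^+$. Off $X_2$ we can rule this out by a good choice of $T$.

\begin{lem}[Separating the extensions]\label{lem: gap}
In the situation of Lemma \ref{lem: bound}, let $X_2$ be $K$-causal. Then $T$ can be chosen such that $T^-<T^+$ on $X\setminus X_2$ and $T(b)<T(b')$ for all distinct $b,b'$ with $(b,b')\in K_2$.
\end{lem}
\begin{proof}
Let $T_0$ be given by Theorem \ref{thm: order}(i) for $K_2$. For $w\ll w'$ in $X$ put $P:=I^-(w)\cap X_2$ and $F:=I^+(w')\cap X_2$, so that $P\times F\subseteq K_2$. Say that $T$ \emph{separates} $w\ll w'$ if there is $\delta>0$ with $T(b')-T(b)\geq\delta$ for all $b\in P$ and $b'\in F$.

We first show that each pair $w\ll w'$ is separated by some continuous $K_2$-isotone function with values in $[0,1]$. If $T_0$ fails to do so, there are $b_n\in P$ and $b_n'\in F$ with $T_0(b_n')-T_0(b_n)\to0$. The sets
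\[
D:=\bigcap_{b'\in F}K_2^-(b')\supseteq P,\qquad E:=\bigcap_{b\in P}K_2^+(b)\supseteq F
\]
are closed, and they are decreasing and increasing, respectively. Suppose $z\in D\cap E$. Then $T_0(b_n)\leq T_0(z)\leq T_0(b_n')$, so $b_n\to z$ and $b_n'\to z$ by Lemma \ref{lem: small}. This gives $z\preceq w\ll w'\preceq z$, contrary to Lemma \ref{lem: closure}(v). Hence $D\cap E=\emptyset$, and Theorem \ref{thm: order}(ii) provides the function.

Choose such functions $T_1,T_2,\dots$ for all timelike related pairs from a countable dense subset of $X$, and set $T:=\sum_{k\geq0}2^{-k-1}T_k$. This function is continuous and strictly increasing for $K_2$. It separates every pair $w\ll w'$, because $I(w,w')$ contains a timelike related pair from the dense set.

Suppose that $T^-(x)=T^+(x)$; we have to show $x\in X_2$. The common value $s$ is finite. Let $(b_n)$ realize $T^-(x)$ and $(b_n')$ realize $T^+(x)$, and apply Lemma \ref{lem: corner}. Case (a) is excluded by separation. So there is $c\in\Lambda\cap X_2$, which is the limit point in case (b) and a point of $H(\gamma)$ in case (c). By \eqref{eq: envelope} and its dual, $T(c)=s$. Along a subsequence we have $b_n\ll c_n^+$ and $c_n^-\ll b_n'$ with $c_n^\pm\in X_2$. Lemma \ref{lem: small} shows that $b_n\to c$ and $b_n'\to c$. Therefore
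\[
c\preceq z\preceq c\qquad\text{for all }z\in\Lambda.
\]
In case (b), Lemma \ref{lem: closure}(v) now gives $x=c\in X_2$. In case (c), choose $c^\pm$ such that $I(c^-,c^+)$ is relatively compact. Since $c\in\overline{I^-(\gamma)}$, we have $c^-\ll\gamma(t)\preceq c\ll c^+$ for all large $t$. By Lemma \ref{lem: closure}(ii) these points $\gamma(t)$ lie in the compact set $\overline{I(c^-,c^+)}$, which is impossible for a line.
\end{proof}

\begin{prop}[$K$-causality via lightlike lines]\label{prop: lines}
Let $X_1$ and $X_2$ be tame, let $X_2$ be $K$-causal, and let $A$ intercept every lightlike line of $X_1$. Then $X$ is $K$-causal.
\end{prop}
\begin{proof}
Suppose $x\K y\K x$ with $x\neq y$, and take $T$ from Lemma \ref{lem: gap}. By Lemma \ref{lem: bound}, $T^\pm(x)=T^\pm(y)$. We claim that $T^-(x)=T^+(x)$.

This follows from \eqref{eq: bound} unless $x\preceq y\preceq x$. In that case apply Lemma \ref{lem: corner} to $y\in L^+(x_n^-)\cap L^-(x_n^+)$. Case (a) gives $x\preceq w\ll w'\preceq x$, and case (b) gives $x\leq y$ or $y\leq x$. Both contradict Lemma \ref{lem: closure}(v). So there is $c\in X_2$ with $x\preceq c\preceq x$, and $T^-(x)=T(c)=T^+(x)$.

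By the choice of $T$ it follows that $x,y\in X_2$. Since $K_2$ is antisymmetric, we may assume $(y,x)\notin K_2$. Theorem \ref{thm: order}(ii), applied to $K_2^-(x)$ and $K_2^+(y)$, gives a continuous $K_2$-isotone function $S:X_2\to[0,1]$ with $S(x)=0$ and $S(y)=1$. But $S^-$ extends $S$ and is $K$-isotone by Lemma \ref{lem: bound}, which contradicts $y\K x$.
\end{proof}

Note that $f$ is not required to preserve the $K$-relation, and that the $K$-causality of $X_1$ is part of the conclusion. By Theorem \ref{thm: order}(i), $X$ has a time function.

\begin{ex}[Gluing to Minkowski space]
In Minkowski space, the hull of a lightlike line is the null hyperplane containing it. A complete timelike straight line meets all of these. So if $A_1$ contains such a line, gluing any tame $K$-causal space to Minkowski space along $A_1$ gives a $K$-causal space. The same holds for a closed half-space glued along its timelike boundary. If $X_1$ is a tame space without lightlike lines, then $A$ is arbitrary.
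\end{ex}

Our second criterion is symmetric in the two spaces, and more elementary.

\begin{defin}[Proper gluing]
The gluing is proper if $J(x,y)\cap A$ is relatively compact for all $x\in X_i$ and $y\in X_j$ with $i\neq j$. It is $K$-proper if the subset $K_i^+(C_i)\cap K_j^-(C_j)$ of $A$ is relatively compact for all compact $C_i\subseteq X_i$ and $C_j\subseteq X_j$ with $i\neq j$.
\end{defin}

\begin{prop}[$K$-causality via compactness]\label{prop: Kproper}
Let the gluing be $K$-proper and let $K_1$ and $K_2$ agree on $A$. Then $K$ is the transitive hull of $K_1\cup K_2$. If $X_1$ and $X_2$ are $K$-causal, then so is $X$.
\end{prop}
\begin{proof}
Let $R\subseteq K$ be the transitive hull; it contains $\leq$. In a shortest chain of $K_1$- and $K_2$-steps between two points, the types alternate. An inner step would have both ends in $A$, so we could change its type and shorten the chain. Hence two steps suffice.

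Let $x_n\mathrel{R}y_n$ converge to $x$ and $y$. Along a subsequence, either $(x_n,y_n)\in K_i$, or $(x_n,a_n)\in K_i$ and $(a_n,y_n)\in K_j$, with fixed $i\neq j$. In the second case $(a_n)$ has a convergent subsequence by $K$-properness. Either way $x\mathrel{R}y$. So $R$ is closed and $R=K$.

Now let $K_1$ and $K_2$ be antisymmetric. A closed chain of one type is constant. Any other closed chain splits cyclically into blocks of one type with endpoints in $A$. These endpoints form a closed $K_1$-chain and so coincide. Thus every block is closed, and hence constant.
\end{proof}

\subsection*{Causal continuity and causal simplicity}

\begin{defin}[Censored gluing and crossing points]
A future (past) lightlike ray of $X_1$ is visible from $X_2$ if it is contained in the subset $\overline{I^-(y)}$ (respectively $\overline{I^+(y)}$) of $X$ for some $y\in X_2$. The gluing is censored if $A$ intercepts all such rays. A crossing point of a pair $x\preceq y$ is a point $c\in A$ with $x\preceq c\preceq y$.
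\end{defin}

The name alludes to Penrose's description of global hyperbolicity as the absence of naked singularities \cite{Pen79}.

\begin{lem}[Escaping sequences]\label{lem: ray}
Let $X_1$ be tame and the gluing censored. Let $x\in X_1$, $y\in X_2$ and $a_n\in A\cap J^-(y)$ with $x\in L^-(a_n)$. Then there is $c\in A$ such that $x\preceq c$ and $c\in L^-(a_{n_k})$ for some subsequence.
\end{lem}
\begin{proof}
We work in $X_1$. Let $G$ be the set of all $z$ such that each $z^-$ satisfies $z^-\ll a_n$ for infinitely many $n$. This is the union of the sets $L^-(a_{n_k})$ over all subsequences. It is closed, contains $x$ and its own causal past, and lies in $\overline{I^-(y)}$. We need $c\in A\cap G$ with $x\preceq c$.

If $I_1^+(x)\subseteq G$, then $x\ll a_n$ for some $n$, and $c:=a_n$ will do. Otherwise there is a causal curve from $x$ to a point outside $G$. Let $p$ be its last point in $G$. Then $I_1^+(p)\cap G=\emptyset$, for otherwise $p$ would be an interior point of $G$.

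Lemma \ref{lem: limit} gives a causal curve $\gamma$ in $G$ starting at $p$. If it ends at a limit of points $a_n$, we take this limit as $c$. If not, $\gamma$ is a future lightlike ray, because points $z\ll z'$ on it would give $z'\in I_1^+(p)\cap G$. This ray is visible from $X_2$, so $A$ meets $H(\gamma)\subseteq\overline{I_1^+(x)}\cap G$.
\end{proof}

\begin{lem}[Existence of crossing points]\label{lem: crossing}
Let $x\in X_i$ and $y\in X_j$ with $i\neq j$ and $x\preceq y$. This pair has a crossing point in each of the following cases.
\begin{itemize}
\item[(i)] $J(x^-,y^+)\cap A$ is relatively compact for some $x^-$ and $y^+$. This holds if the gluing is proper.
\item[(ii)] $X_1$ is tame and the gluing is censored.
\end{itemize}
\end{lem}
\begin{proof}
By time duality let $i=1$. Choose $x_n^-\in X_1$, $y_n^+\in X_2$ and $a_n\in A$ with $x_n^-\leq a_n\leq y_n^+$. In case (i), a subsequence of $(a_n)$ converges, and its limit is a crossing point. In case (ii), fix $y^+\in X_2$. Then $a_n\leq y^+$ for large $n$, and Lemma \ref{lem: ray} gives $c\in A$ with $x\preceq c$ and $c\in L^-(a_{n_k})\subseteq L^-(y_{n_k}^+)$. So $c\preceq y$.
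\end{proof}

\begin{prop}[Causal continuity and simplicity]\label{prop: middle}
Let $X_1$ and $X_2$ be tame and let the gluing be proper or censored. If $X_1$ and $X_2$ are both causally continuous, or both causally simple, then so is $X$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem: length} and \ref{lem: closure}(v), $X$ is causal and distinguishing. By Lemma \ref{lem: crossing}, every pair $x\preceq y$ lies in one $X_i$ or splits as $x\preceq c\preceq y$ into two such pairs.

If both spaces are reflective, these pairs are reflecting. Then so is $x\preceq y$, since inclusions of pasts and of futures compose. If both spaces are causally simple, these pairs are causally related, and so $x\leq y$. We conclude with Lemma \ref{lem: closure}(iii) and (iv).
\end{proof}

Crossing points in one direction still give something.

\begin{prop}[One-sided crossing]\label{prop: onesided}
Let $X_1$ and $X_2$ be tame and reflective. If every pair $y\preceq x$ with $y\in X_2$ and $x\in X_1$ has a crossing point, then $X$ is $K$-causal.
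\end{prop}
\begin{proof}
As above, a pair which is not reflecting must lead from $X_1\setminus A$ to $X_2\setminus A$. So if $p\preceq q\preceq r$, one of the two pairs is reflecting, say the first. Then $p^-\ll q$, and hence $p^-\ll r^+$, for all $p^-$ and $r^+$. Thus $\preceq$ is transitive and equals $K$. If moreover $r=p$, Lemma \ref{lem: closure}(v) gives $p=q$.
\end{proof}

\subsection*{Global hyperbolicity}

\begin{prop}[Global hyperbolicity]\label{prop: gh}
Let $X_1$ and $X_2$ be globally hyperbolic. Then $X$ is globally hyperbolic if and only if the gluing is proper. If $X_1$ is tame, this is also equivalent to the gluing being censored.
\end{prop}
\begin{proof}
Properness is clearly necessary. Assume it. By Lemmas \ref{lem: closure}(iv) and \ref{lem: crossing}(i), the relation $\leq$ is closed in $X$. Note also that in any space, $J^+(C)\cap J^-(C)$ lies in a finite union of causal diamonds if $C$ is compact, since finitely many sets $I(p^-,p^+)$ cover $C$.

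Let $x,y\in X$. The set $B:=J(x,y)\cap A$ is compact, either by properness or because $x$ and $y$ lie in a common $X_i$. Put $C_i:=B\cup(\{x,y\}\cap X_i)$. By Proposition \ref{prop: facts}(ii),
\[
J(x,y)\cap X_i\subseteq J_i^+(C_i)\cap J_i^-(C_i),
\]
and the right hand side is relatively compact. So the closed set $J(x,y)$ is compact. Any compact $C\subseteq X$ now lies in the relatively compact and causally convex set $J^+(C)\cap J^-(C)$. Lemma \ref{lem: length} shows that $X$ is non-totally imprisoning.

If $X$ is globally hyperbolic, a visible ray would lie in a compact diamond. So there is none, and the gluing is censored. Conversely, let $X_1$ be tame and the gluing censored, and let $a_n\in J(x,y)\cap A$ with $x\in X_1$ and $y\in X_2$. Take $c$ from Lemma \ref{lem: ray} and $c^-\in A$. Infinitely many $a_n$ lie in the compact set $J_2(c^-,y)$. So $J(x,y)\cap A$ is relatively compact, and by time duality so is $J(y,x)\cap A$.
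\end{proof}

\begin{defin}[Finite time observation]
$A_i$ is finitely time observing if for each $x\in X_i$ there are finite sets $S_\pm\subseteq A_i$ with $J_i^\pm(x)\cap A_i\subseteq J_i^\pm(S_\pm)$. It is time observing, in the sense of \cite[Definition 5.3]{Rot23}, if single points suffice.
\end{defin}

\begin{prop}[Criteria for properness]\label{prop: criteria}
\leavevmode
\begin{itemize}
\item[(i)] If $A_1$ is finitely time observing and $X_2$ has compact causal diamonds, the gluing is proper.
\item[(ii)] Let $X_1$ be a smooth globally hyperbolic spacetime. Suppose that it is two-dimensional, or that $A_1\cap\Sigma$ is compact for some Cauchy hypersurface $\Sigma$. Then $A_1$ is finitely time observing.
\end{itemize}
The same holds with the indices exchanged.
\end{prop}
\begin{proof}
(i) For $x\in X_1$ and $y\in X_2$ we have $J(x,y)\cap A\subseteq\bigcup_{a\in S_+}J_2(a,y)$, and dually.

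(ii) We work in $X_1$ and treat futures; see \cite[Chapters 4 and 6]{HE73} for the smooth causality theory. Fix a time function $t$, and let $a\in J^+(x)\cap A_1$.

In dimension two, let $b$ minimize $t$ on the compact set $J(x,a)\cap A_1$. Then $b\notin I^+(x)$, since otherwise some $b^-\in A_1$ would lie in this set. So $b$ lies on one of the two future directed null geodesics issuing from $x$. Each of these which meets $A_1$ has a first point in $A_1$, and these at most two points serve as $S_+$.

In the second case, $C:=A_1\cap\big(\Sigma\cup(J^+(x)\cap J^-(\Sigma))\big)$ is compact. If $a\notin C$, then $a\in I^+(\Sigma)$. A minimizer of $t$ on the compact set $J^-(a)\cap J^+(\Sigma)\cap A_1$ cannot lie in $I^+(\Sigma)$, for the same reason as before, so it lies in $\Sigma$. Thus $J^+(x)\cap A_1\subseteq J^+(C)$. It remains to cover $C$ by finitely many sets $I^+(c^-)$ with $c^-\in A_1$.
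\end{proof}

\begin{rem}[Comparison with the known criterion]
In \cite[Proposition 5.4]{Rot23} both sets are time observing, and both spaces are locally causally closed and $d$-compatible. Propositions \ref{prop: gh} and \ref{prop: criteria}(i) need only one finitely time observing set and neither local condition. The absence of $\ll$-isolated points is not listed there, but it enters the proof through \cite[Lemma 3.8]{Rot23}.
\end{rem}

\begin{ex}[Time observation does not suffice below the top step]
In each of the following we glue two copies of an open subset $N$ of Minkowski space along time observing sets. A superscript indicates the copy.

(i) Let $N$ be the strip $|t-x|<\frac12$ with the sets $\{t=1,\,x\geq1\}$ and $\{t=2,\,x\leq2\}$ removed, a variant of the slit spacetimes in \cite{HE73}. It is $K$-causal, and no causal curve leads from $t<1$ to $t>2$. Let $A_1=A_2=N\cap\{x\in\{0,3\}\}$, and let $f$ exchange these two segments by translation. Each set $J^\pm(p)$ meets at most one of them, and the $K$-isotone function $t-x$ is preserved by $f$. Hence the sets are time observing and the gluing is $K$-proper. The null lines $t-x=\pm\varepsilon$ show that $(0,0)\preceq(\frac32,\frac32)\preceq(3,3)$ in $N$. As $f$ exchanges $(0,0)$ and $(3,3)$, the space $X$ is not $K$-causal. So the agreement of $K_1$ and $K_2$ cannot be dropped from Proposition \ref{prop: Kproper} either.

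(ii) Let $N$ be the $(t,x)$-plane without $(-1,0)$ and $(0,0)$. Its relation $\ll$ is the restricted one, so it is causally continuous. Glue by the identity along $\{x=0,\ t\notin[-1,0]\}$, whose future and past are all of $N$. Then $(-\frac12,0)^1\leq(\varepsilon,0)\leq(1+\varepsilon,1)^2$ for $\varepsilon>0$, whereas $(-\frac34,0)^1\not\leq(1,1)^2$. So $X$ is not reflective.

(iii) Let $N=\{(t,x,y)\mid y>0\}$, which is convex and hence causally simple. Glue by the identity along $\{x=y\}$, whose future and past are all of $N$. Then $(0,-1,1)^1\leq(t,-1,1)^2$ if and only if $t\geq2\sqrt{2+2s^2}$ for some $s>0$, i.e., $t>2\sqrt2$. So $X$ is not causally simple.
\end{ex}

We can now assemble the first main theorem.

\begin{proof}[Proof of Theorem \ref{thm: main}]
$K$-causality passes from $X$ to $X_i$ because $K_i\subseteq K$. Causal continuity and causal simplicity do so by Lemma \ref{lem: closure}. The remaining claims are Propositions \ref{prop: lines}, \ref{prop: Kproper}, \ref{prop: middle}, \ref{prop: gh} and \ref{prop: criteria}.
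\end{proof}

\section{Gluing globally hyperbolic spacetimes}

All four spaces in Theorem \ref{thm: sharp} come from one construction. We glue two slabs along infinitely many causally unrelated timelike segments. These run off along a future light cone in one slab and along a past light cone in the other.

Let $\Hy$ be the hyperbolic plane, with distance $d$ and polar coordinates about a point $o$. For $n\geq4$ let $z_n$ have radius $r_n:=10n$ and angle $2^{-n}$, and let $z_{-n}$ be its reflection in $o$. These points have mutual distance at least $10$.

\begin{lem}[A Lipschitz height function]\label{lem: height}
Let $c_n\in[\frac14,\frac54]$ for $n\geq4$. There is a $1$-Lipschitz function $h:\Hy\to\R$ such that $\rho(p,q):=d(p,q)+h(p)-h(q)\geq0$ satisfies, for all $m,n\geq4$,
\begin{gather}
\rho(o,z_n)=\rho(z_{-n},o)=c_n,\qquad \rho(z_n,o)=\rho(o,z_{-n})=2r_n-c_n,\label{eq: rho1}\\
\rho(z_m,z_n)=\rho(z_{-n},z_{-m})\geq2\ \ (m\neq n),\qquad\rho(z_m,z_{-n})\geq2,\label{eq: rho2}\\
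\rho(z_{-m},z_n)\geq c_m+c_n-2^{-m}-2^{-n}.\label{eq: rho3}
\end{gather}
\end{lem}
\begin{proof}
Set $h(o):=0$ and $h(z_{\pm n}):=\pm(r_n-c_n)$. Then \eqref{eq: rho1} and the last part of \eqref{eq: rho2} are clear. The distance $d$ of two points at radii $r,r'$ which enclose an angle $\alpha\in(0,\pi]$ at $o$ satisfies
\[
d\geq r+r'+2\log\sin(\alpha/2).
\]
Indeed, $r+r'-d$ is nondecreasing in $r$ and $r'$ by the triangle inequality, and it tends to $-2\log\sin(\alpha/2)$ by the law of cosines.

For $z_m$ and $z_n$ with $m\neq n$ we have $\alpha\geq2^{-m-1}$, so
\[
\rho(z_m,z_n)\geq2r_m+2\log2^{-m-3}-1\geq2.
\]
For $z_{-m}$ and $z_n$ we have $\alpha=\pi-\beta$ with $\beta=|2^{-m}-2^{-n}|$. Since $2\log\cos(\beta/2)\geq-\beta$, we get \eqref{eq: rho3}. All these values of $\rho$ are nonnegative. So $h$ is $1$-Lipschitz where it has been defined, and it extends to a $1$-Lipschitz function on $\Hy$.
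\end{proof}

In the globally hyperbolic spacetime $\R\times\Hy$ with the metric $g=-dt^2+g_{\Hy}$, consider
\[
M:=\{(t,p)\mid -1<t-h(p)<1\}.
\]
We write $\pt sp:=(s+h(p),p)$ for its points, where $|s|<1$. As $s$ does not decrease along causal curves, the connected open set $M$ is causally convex. So it is globally hyperbolic, and
\begin{equation}\label{eq: order}
\pt sp\leq\pt{s'}q\iff s'-s\geq\rho(p,q).
\end{equation}
Let $\sigma_k:=\{\pt s{z_k}\mid |s|<1\}$. If $\rho(z_k,z_l)\geq2$, no point of $\sigma_k$ precedes a point of $\sigma_l$.

\begin{lem}[Gluing data]\label{lem: data}
Let $Z=\{k\mid k\geq4\}$, or let $Z=\{k\mid |k|\geq4\}$ and $c_n=1+\frac1n$. For $k\in Z$ let $\phi_k$ be an increasing diffeomorphism of $\R$ fixing $\pm1$. Then there is a smooth function $\Omega>0$ such that the globally hyperbolic spacetimes $X_1:=(M,\Omega^2g)$ and $X_2:=(M,g)$ can be amalgamated along
\[
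f:\bigcup_{k\in Z}\sigma_k\to\bigcup_{k\in Z}\sigma_{-k},\qquad f\pt s{z_k}:=\pt{\phi_k(s)}{z_{-k}}.
\]
The amalgamation is a tame Lorentzian length space. For the first choice of $Z$, every pair $y\preceq x$ with $y\in X_2$ and $x\in X_1$ has a crossing point.
\end{lem}
\begin{proof}
Both unions are closed timelike submanifolds of $M$, and $f$ is a diffeomorphism between them. By \eqref{eq: rho2} and \eqref{eq: rho3}, the segments in each union are pairwise causally unrelated. So $f$ and $f^{-1}$ preserve $\leq$, which does not depend on $\Omega$.

Choose $\Omega$ with $\Omega(t,p)=\phi_k'(t-h(z_k))$ whenever $k\in Z$ and $d(p,z_k)\leq1$. A causal curve from $\pt s{z_k}$ to $\pt{s'}{z_k}$ stays in this region, since $s'-s<2$. Its length in $X_1$ is therefore at most $\phi_k(s')-\phi_k(s)$, with equality along $\sigma_k$. Hence $f$ preserves $\tau$. Now Proposition \ref{prop: facts}(iii) and Lemma \ref{lem: length} apply.

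For the last claim let $x=\pt sp^1$ and $y=\pt{s'}q^2$ be arbitrary. Since $\rho(z_n,p)\geq\rho(z_n,o)-\rho(p,o)\to\infty$, the set $J(y,x)\cap A$ meets only finitely many segments. Its points $\pt u{z_n}^1$ satisfy $\phi_n^{-1}(s')\leq u\leq s$. So it is relatively compact, and we use Lemma \ref{lem: crossing}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
(i) Take the second choice of $Z$, with $c_n=1+\frac1n$. For $n\geq4$ choose $\phi_n$ with $\phi_n(1-\frac1n)=-1+\frac1n$, and let $\phi_{-n}:=\phi_n^{-1}$. By \eqref{eq: rho1} and \eqref{eq: order},
\[
\pt{-\tfrac2n}o^i\leq\pt{1-\tfrac1n}{z_n}^i=\pt{-1+\tfrac1n}{z_{-n}}^j\leq\pt{\tfrac2n}o^j
\]
holds both for $(i,j)=(1,2)$ and for $(i,j)=(2,1)$. In the limit, $\pt0o^1\preceq\pt0o^2\preceq\pt0o^1$. These two points are distinct, so the strongly causal space $X$ is not $K$-causal.

\medskip
In the remaining cases we take the first choice of $Z$.

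(ii) Let $c_n=\frac12$, $\phi_n(-\frac12)=0$ and $\phi_n(\frac12)=\frac1n$. By Lemma \ref{lem: data} and Proposition \ref{prop: onesided}, $X$ is $K$-causal. From
\[
\pt0o^1\leq\pt{\tfrac12}{z_n}^1=\pt{\tfrac1n}{z_{-n}}^2\leq\pt{\tfrac12+\tfrac1n}o^2
\]
we get $\pt0o^1\preceq\pt{\frac12}o^2$. A point $\pt u{z_n}^1$ in the causal future of $\pt{-\frac12}o^1$ has $u\geq0$. Then $\phi_n(u)>0$, so it does not precede $\pt{\frac12}o^2$. Thus $\pt{-\frac12}o^1$ lies in the timelike past of $\pt0o^1$ but not in that of $\pt{\frac12}o^2$, and $X$ is not reflective.

\medskip
For the last two cases let $\phi_n=\mathrm{id}$ and $\mu_n(p,q):=\rho(p,z_n)+\rho(z_{-n},q)$. As $\rho\geq0$, Proposition \ref{prop: facts}(ii) and \eqref{eq: order} give
\begin{equation}\label{eq: cross}
\pt sp^1\leq\pt{s'}q^2\iff s'-s\geq\mu_n(p,q)\text{ for some }n.
\end{equation}
The functions $\mu_n$ are uniformly Lipschitz, so $\mu:=\inf_n\mu_n$ is continuous. Hence $\pt sp^1\preceq\pt{s'}q^2$ implies $s'-s\geq\mu(p,q)$. All other $\preceq$-related pairs lie in one $X_i$ or have a crossing point, so they are causally related.

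(iii) Let $c_n=\frac12+\frac1n$. Suppose $s'-s\geq\mu(p,q)$. By \eqref{eq: cross}, we have $\pt{s-\delta}p^1\leq\pt{s'}q^2$ and $\pt sp^1\leq\pt{s'+\delta}q^2$ for all small $\delta>0$. As $\ll$ is open, the pair $\pt sp^1\preceq\pt{s'}q^2$ is reflecting. So $X$ is causally continuous. On the other hand, $\mu_n(o,o)=1+\frac2n$, so $\pt so^1\leq\pt{s'}o^2$ holds exactly if $s'-s>1$. Thus $\leq$ is not closed.

(iv) Let $c_n=\frac12-\frac1n$. For a fixed point $p$ with polar coordinates $(r,\theta)$, the law of cosines gives
\[
d(p,z_{\pm n})-r_n=\log(\cosh r\mp\sinh r\cos\theta)+O(2^{-n}).
\]
So for fixed $p$ and $q$ there is $\lambda\in\R$ with $\mu_n(p,q)=\lambda-\frac2n+O(2^{-n})$. This sequence converges and is eventually smaller than its limit, so it attains its infimum. By \eqref{eq: cross}, the relation $\leq$ is closed, and $X$ is causally simple. However, the diamond $J(\pt{-\frac12}o^1,\pt{\frac12}o^2)$ contains the points $\pt0{z_n}^1$, which have no convergent subsequence.
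\end{proof}

For second countable and locally compact Lorentzian length spaces, a time function exists only under $K$-causality \cite[Theorem 1.1]{BGH21}. The space in (i) therefore has none.

\section{Outlook}

For global hyperbolicity our conditions are necessary and sufficient. For the three steps below it they are only sufficient. Indeed, the spaces in Theorem \ref{thm: sharp}(iii) and (iv) are causally continuous and causally simple, respectively, although by Theorem \ref{thm: main}(v) these gluings are neither proper nor censored.

The identified sets in Section 5 have infinitely many components. We do not know whether an amalgamation of globally hyperbolic spacetimes along a connected, totally geodesic timelike hypersurface can fail to be $K$-causal.

\end{document}
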